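\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Digitally delicate primes beyond the logarithmic range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao proved that, for fixed $K$, a positive proportion of the primes $p$ of size $N$ make $|kp\pm ja^i|$ composite for all $a,j,k\le K$ and $i\le K\log N$. We prove a form of this theorem that is uniform in every parameter. It improves the proportion from triply to doubly exponentially small in $K$, and it gives primes that are digitally delicate in all bases up to $(\log\log N)^{1-o(1)}$ at once. For fixed $K\ge2$ we extend the range of exponents to $i\le(\log N)^{1+1/(4K^2)}$, for $N^{1-o(1)}$ primes. These results are unconditional. Under a hypothesis on the prime factors of cyclotomic values, we also show that in large bases no covering system can remove the restriction on $i$ altogether.
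\end{abstract}

\maketitle

\section{Introduction}

In 1979, Erd\H{o}s \cite{erdos}, answering a question of Klamkin, found infinitely many primes that turn composite under every change of one decimal digit. Such primes are now called \emph{digitally delicate}, and the same term is used in other bases. Tao showed that in each base they have positive lower density in the primes, as a consequence of the following result.

\begin{theorem}[\cite{tao}]\label{old}
For each integer $K\ge1$ there is a $c_K>0$ such that, once $N$ is large, the interval $[N,(1+\frac1K)N]$ contains at least $c_KN/\log N$ primes $p$ for which all the numbers $|kp\pm ja^i|$ with $1\le a,j,k\le K$ and $0\le i\le K\log N$ are composite.
\end{theorem}

The primes in Tao's proof lie in a single progression whose modulus is at least triply exponential in $K$, so the resulting $c_K$ is at least triply exponentially small.

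There have been three main refinements. Hopper and Pollack \cite{hp} allowed an extra summand $s$, taken from any set of at most $K$ integers in $[-KN,KN]$. Pan \cite{pan} found $N^{1-\eps}$ integers $n$ for which each $kn\pm ja^i$ has at least $(\log\log\log N)^{1/3-\eps}$ distinct prime factors. Both results keep $K$ fixed and $i\le K\log N$. Filaseta and Southwick \cite{fs} used explicit covering systems to show that a positive proportion of the primes stay delicate in base $10$ when all the leading zeros count as digits. Their method works in some other small bases, but the general case is open; see \cite{fj}.

For shifts with no special structure, Radomskii \cite{rad} recently used sieve weights to make $c\log N\log\log N$ translates of one integer non-prime. This improved a bound of Kalmynin and Konyagin on gaps between the numbers $p+2^i$, which is described in \cite[\S1]{rad}.

Our first result lets all the parameters grow with $N$.

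\begin{theorem}\label{uniform}
There is an absolute constant $C$ with the following property. Let $A\ge3$ and $K,T,N\ge1$ be integers, and let $S$ be a set of $m\ge1$ integer triples $(j,k,s)$ with $1\le|j|,k\le K$ and $|s|\le KN$. Suppose that
$$Y:=(mAKT)^{m(\log A)^C}\le\log N.$$
Then there are at least $e^{-Y}N/\log N$ primes $p\in[N,(1+\frac1K)N]$ such that $|kp+ja^i+s|$ is composite whenever
$$(j,k,s)\in S,\qquad 1\le a\le A,\qquad 0\le i\le T\log N,\qquad ja^i+s\ne0.$$
\end{theorem}

When $m,A,K,T$ are fixed this is a positive proportion of the primes, and we recover Theorem \ref{old} and the theorem of Hopper and Pollack. Here are three further cases.

\begin{corollary}\label{cor}
There are absolute constants $C',c>0$ such that the following hold.
\begin{itemize}
\item[(i)] For $K\ge3$, Theorem \ref{old} is true for all $N\ge1/c_K$ with
$$c_K=\exp\bigl(-\exp(K^2(\log K)^{C'})\bigr).$$
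\item[(ii)] There are $N^{1-o(1)}$ primes in $[N,2N]$ that are digitally delicate in every base $a\le\log\log N/(\log\log\log N)^{C'}$.
\item[(iii)] For fixed $K$, there are $N^{1-o(1)}$ primes for which the conclusion of Theorem \ref{old} holds for all $a\le\exp((\log\log N)^c)$.
\end{itemize}
\end{corollary}

For (i) and (iii), take $T=K$ and let $S$ consist of the $2K^2$ triples $(j,k,0)$, with $A=K$ in (i). For (ii), take $K=A$, $T=2$ and the $2A$ triples $(j,1,0)$. In (ii) and (iii) one has $Y\le\sqrt{\log N}$ for large $N$.

Theorem \ref{uniform} also allows $T$ to be a small power of $\log N$. When the other parameters are fixed, we can make this power explicit and strengthen the conclusion.

\begin{theorem}\label{range}
Fix an integer $K\ge2$, integer pairs $(j_\nu,k_\nu)$ with $1\le|j_\nu|,k_\nu\le K$ for $1\le\nu\le m$, and real numbers $\delta_\nu\ge0$ with
$$\delta_1+\dots+\delta_m<\tfrac12.$$
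Then there is a $c>0$ such that, for all large $N$, at least $N\exp(-(\log N)^{1-c})$ primes $p\in[N,(1+\frac1K)N]$ have the following property. Whenever $1\le\nu\le m$, $1\le a\le K$ and $0\le i\le(\log N)^{1+\delta_\nu}$, the number $k_\nu p+j_\nu a^i$ is non-zero and has at least $c\log\log N$ distinct prime factors.
\end{theorem}

In Theorem \ref{old} only the coprime pairs $(\pm j,k)$ need to be treated, and for $K\ge2$ there are fewer than $2K^2$ of them. So for $N^{1-o(1)}$ primes its conclusion holds throughout the range
$$0\le i\le(\log N)^{1+1/(4K^2)},$$
with Pan's lower bound raised to $c\log\log N$. We may instead give almost all of the total $\frac12$ to the pairs $(j,1)$ with $1\le j<a$. This shows that in each base $a$, for every $\delta<1/(2a-2)$ and every large $n$, some $n$-digit prime stays delicate when it is written with $n^{1+\delta}$ leading zeros.

The ideal statement would have no upper bound on $i$. We neither prove nor disprove it. However, the known cases rest on covering systems, and Filaseta and Juillerat \cite{fj} doubted that they extend to every base, in view of the minimum modulus theorems \cite{hough,bbmst}. The next result supports their doubt. We write $\ord_q(a)$ for the multiplicative order of $a$ modulo $q$.

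\begin{theorem}\label{nocover}
Let $B\ge1$, and let $a$ be sufficiently large in terms of $B$. Suppose that
\begin{equation}\label{hyp}
\#\{q\text{ prime}:\ord_q(a)=d\}\le(\log ad)^B\qquad\text{for all }d\ge1.
\end{equation}
Then for every prime $p>a$ and every integer $W\ge1$, there is a $j$ with $1\le j<a$ such that $p+ja^i$ is coprime to $W$ for infinitely many $i$.
\end{theorem}

The hypothesis \eqref{hyp} is unproved. It is plausible because the primes in question divide the cyclotomic value $\Phi_d(a)$, and a typical integer of that size has only $O(\log d+\log\log a)$ prime factors.

Like the arguments of Erd\H{o}s and Tao, our proofs of Theorems \ref{uniform} and \ref{range} cover most exponents by congruences and treat the rest by an upper bound sieve. Tao uses primes $q$ for which $d=\ord_q(a)$ is prime, and covers the class $0\bmod d$. We allow composite $d$ and choose the class at random, a familiar device in work on prime gaps such as \cite{fgkt}. Orders up to $D$ then save a power of $D$ instead of a power of $\log D$. The difficulty is that different bases may compete for the same primes $q$. The main new step, Lemma \ref{supply}, shows that $A$ competing bases cost only a power of $\log A$. Xie \cite[\S5]{xie} has matched bases to distinct primes of one common order, whereas we have to compare different orders. Our treatment of the shifts $s$ follows \cite{hp}.

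Throughout, $p,q,\ell$ denote primes and $\omega(n)$ is the number of distinct prime factors of $n$. For $n\ne0$ we put $g(n):=\prod_{\ell\mid n}(1-1/\ell)^{-1}$, so that $g(n)\ll\log\log3|n|$. Implied constants are absolute unless we say otherwise. The analytic estimates that we need are collected in the appendix.

\section{Proof of Theorem \ref{uniform}}

Let $\cA$ be the set of integers in $[2,A]$ that are not perfect powers. Any two elements of $\cA$ are multiplicatively independent. For $q\nmid a$, let $Q(a,q)$ be the exact power of $q$ that divides $a^{\ord_q(a)}-1$.

We recall a classical fact about cyclotomic values. If $a\ge2$ and $d\ge3$, then $\ord_q(a)=d$ for every prime $q\mid\Phi_d(a)$, except possibly the largest prime factor of $d$, which divides $\Phi_d(a)$ at most once. Also $\Phi_d(a)\ge a^{\phi(d)}\prod_{r\ge1}(1-a^{-r})\ge2^{\phi(d)}/4$. Hence
\begin{equation}\label{cyclo}
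\sum_{q:\,\ord_q(a)=d}\log Q(a,q)\ge\phi(d)\log2-\log4d.
\end{equation}

\begin{lemma}\label{supply}
There is an absolute constant $C_1\ge1$ with the following property. If $A\ge3$ and $X\ge A^{C_1}$, then there are pairwise disjoint sets of primes $\cQ_a$, $a\in\cA$, each with at least $X/(\log A)^{C_1}$ elements, such that $X/2<\ord_q(a)\le X$ for all $q\in\cQ_a$.
\end{lemma}

\begin{proof}
We use only orders with unusually many small prime factors. Several such orders have a small least common multiple, and this will prevent many bases from depending on the same prime $q$.

\emph{Step 1: the orders.} Let $z_0$ be a large absolute constant and put $z_\nu:=z_0^{(5/4)^\nu}$. By Mertens' theorem, $\sum_{z_{\nu-1}<\ell\le z_\nu}1/\ell\ge1/5$ for all $\nu\ge1$. Let $n\ge1$ be minimal with $z_n\ge4A^4$, and put $z:=z_n$. Then $\log z\ll\log A$ and $5^n\ll(\log A)^8$. Let $\cD$ be the set of $d=uv\in(X/2,X]$ such that
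\begin{itemize}
\item $u=\ell_1\cdots\ell_n$, with primes $\ell_\nu\in(z_{\nu-1},z_\nu]$;
\item $v$ has no prime factor up to $z$, and $\sum_{\ell\mid v}1/\ell\le1$.
\end{itemize}
The factorization $d=uv$ is unique, and $u\le z^5$.

Fix $u$ and put $V:=X/u$. If $C_1$ is large, Theorem \ref{fund} gives $\gg V/\log z$ integers $v\in(V/2,V]$ with no prime factor up to $z$. At most $\sum_{\ell>z}V/\ell^2\ll V/z$ of them have $\sum_{\ell\mid v}1/\ell>1$, which is negligible since $z_0$ is large. Summing over $u$ gives
\begin{equation}\label{Dsize}
|\cD|\gg X/(\log A)^9.
\end{equation}

Each $d=uv\in\cD$ has $\phi(d)\gg X$ and $v\ge X^{1/2}$. Moreover,
\begin{equation}\label{smooth}
\prod_{\ell\mid d,\ \ell\le\rho}\ell\gg\rho^3\qquad(1\le\rho\le A).
\end{equation}
This is trivial for $\rho<z_0$. If $z_\nu\le\rho<z_{\nu+1}$, then $\nu<n$, and the product is at least $z_0\cdots z_{\nu-1}=(z_\nu/z_0)^4\ge\rho^{16/5}z_0^{-4}$.

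\emph{Step 2: weights.} For $a\in\cA$, put $w(a,q):=X^{-1}\log Q(a,q)$ if $q\nmid a$ and $\ord_q(a)\in\cD$, and put $w(a,q):=0$ otherwise. Then $w(a,q)\le\log A$, and \eqref{cyclo} gives
\begin{equation}\label{row}
\sum_qw(a,q)\gg|\cD|\qquad\text{for each }a\in\cA.
\end{equation}
We claim that
\begin{equation}\label{column}
\sum_{a\in\cA}w(a,q)\ll\log A\qquad\text{for each prime }q.
\end{equation}
Assume this for now, and join $a$ to $q$ when $w(a,q)>0$. By \eqref{row} and \eqref{column}, every subset $\cA'$ of $\cA$ has $\gg|\cA'||\cD|/\log A$ neighbours. Apply Hall's theorem to $\lfloor c|\cD|/\log A\rfloor$ copies of each $a$, with $c>0$ a small absolute constant. In view of \eqref{Dsize}, this gives disjoint sets $\cQ_a$ of size $\gg X/(\log A)^{10}$. Since $\log A\ge\log3>1$, the lemma follows for large $C_1$.

\emph{Step 3: proof of \eqref{column}.} Fix $q$ and $\sigma\in[1/A,\log A]$, and suppose that
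$$\cB_\sigma:=\{a\in\cA:w(a,q)\ge\sigma\}$$
is non-empty. For $a\in\cB_\sigma$ write $\ord_q(a)=d_a=u_av_a$ as in Step 1. Let $Q$ be the least of the prime powers $Q(a,q)$ with $a\in\cB_\sigma$. Then $\log Q\ge\sigma X$, and $a^{d_a}\equiv1\pmod Q$ for all $a\in\cB_\sigma$. The prime $q$ is odd, so $(\Z/Q\Z)^\times$ is cyclic.

We count small products, as in \cite{matthews}. Let $a_1,\dots,a_\rho\in\cB_\sigma$ be multiplicatively independent. The products $\prod_r a_r^{n_r}$ with $0\le n_r<\sigma X/(\rho\log A)$ are distinct positive integers less than $Q$. They all lie in the subgroup of order $\lcm(d_{a_1},\dots,d_{a_\rho})$. Therefore
\begin{equation}\label{lcm}
\lcm(d_{a_1},\dots,d_{a_\rho})\ge\Bigl(\frac{\sigma X}{\rho\log A}\Bigr)^{\rho}.
\end{equation}
The case $\rho=2$ shows that distinct $a,a'\in\cB_\sigma$ satisfy
$$\gcd(d_a,d_{a'})\le4(\log A)^2/\sigma^2\le z.$$
So the numbers $v_a$, $a\in\cB_\sigma$, are pairwise coprime.

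Now let $a_1,\dots,a_\rho$ be a maximal independent subset of $\cB_\sigma$. The matrix of exponents in their prime factorizations has a non-zero $\rho\times\rho$ minor $\Delta$. Each row has sum at most $A$, so $|\Delta|\le A^\rho$. By Cramer's rule, $a^\Delta$ is a product of integer powers of $a_1,\dots,a_\rho$ for every $a\in\cB_\sigma$. Thus every $d_a$ divides $\Delta d_{a_1}\cdots d_{a_\rho}$, and
$$X^{|\cB_\sigma|/2}\le\prod_{a\in\cB_\sigma}v_a\le(AX)^\rho\le X^{2\rho}.$$
Hence $|\cB_\sigma|\le4\rho$.

To bound $\rho$, let $y_r$ be the product of the primes up to $\rho$ that divide $d_{a_r}$. By \eqref{smooth} and Chebyshev's bound,
$$\lcm(d_{a_1},\dots,d_{a_\rho})\le\prod_{\ell\le\rho}\ell\cdot\prod_{r=1}^\rho\frac{d_{a_r}}{y_r}\le\bigl(O(X/\rho^3)\bigr)^\rho.$$
Comparison with \eqref{lcm} gives $\rho^2\ll(\log A)/\sigma$. So $|\cB_\sigma|\ll((\log A)/\sigma)^{1/2}$, and
$$\sum_{a\in\cA}w(a,q)\le1+\int_{1/A}^{\log A}|\cB_\sigma|\,d\sigma\ll\log A.\qedhere$$
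\end{proof}

\begin{remark}
For a single base, \eqref{cyclo} already supplies a prime of every large order. The bases could be kept apart simply by giving each its own range of orders. That would replace $(\log A)^C$ by $O(A)$ in the definition of $Y$, and would weaken all three parts of Corollary \ref{cor}.
\end{remark}

We turn to the theorem. Put $R:=mAKT$ and $\Lambda:=(\log A)^{C_1}$. Let $E$ be a large absolute constant, and let $C$ be large in terms of $E$. Implied constants will not depend on $E$ or $C$.

Every integer in $[1,A]$ has the form $a^r$ with $a\in\cA$ and $0\le r\le A$. So it is enough to treat $a\in\cA$ and $0\le i\le I:=AT\log N$. By a \emph{family} we mean a quadruple $f=(a,j,k,s)$ with $a\in\cA$ and $(j,k,s)\in S$. There are at most $mA\le R$ families, and for each we write $h_{f,i}:=ja^i+s$.

\emph{The modulus.} Put
$$X_t:=R^EA^{(C_1+3)t},\qquad t_0:=\lceil4m\Lambda E\log R\rceil,\qquad D:=X_{t_0}.$$
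Then $\log D\ll Em\Lambda\log A\log R$. As $C$ is large, it follows that
\begin{equation}\label{sizes}
R^{6E}\le D^6\le Y\le\log N\le I\le R\log N.
\end{equation}
In particular $N$ is large. Let $q_*$ be the prime given by Corollary \ref{primes}.

For $t=1,\dots,t_0$ in turn, apply Lemma \ref{supply} with $X=X_t$. Give each family with base $a$ exactly $\lfloor X_t/(2m\Lambda)\rfloor$ primes from $\cQ_a$, never using $q_*$ and never using a prime twice. This is possible: stage $t$ uses at most $AX_t/2$ primes, so the number of primes unavailable when it begins is at most $1+AX_{t-1}\le X_t/(2\Lambda)$.

Let $\cQ_f$ be the set of all primes given to $f=(a,j,k,s)$, and write $d_q:=\ord_q(a)$ for $q\in\cQ_f$. Then $K<d_q\le D$ and $d_q<q<A^D$. Each stage adds at least $1/(4m\Lambda)$ to the sum of $1/d_q$ over $\cQ_f$, and stage $t$ adds $O(1/X_t)$ to the sum of $1/d_q^2$. Thus
\begin{equation}\label{mass}
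\sum_{q\in\cQ_f}\frac1{d_q}\ge E\log R,\qquad\sum_{q\in\cQ_f}\frac1{d_q^2}\ll R^{-E}.
\end{equation}
Let $W$ be the product of all the primes used. There are at most $AD$ of them, so
\begin{equation}\label{W}
\log W\le D^3\le Y^{1/2},\qquad g(W)\ll\log D\ll ER^{C_1+2}.
\end{equation}

\emph{The residue class.} Let $q\in\cQ_f$. As $u$ runs over the classes modulo $d_q$, the residues $h_{f,u}\bmod q$ are distinct, so at most one of them is zero. Choose $u_q\bmod d_q$ uniformly among the classes with $q\nmid h_{f,u_q}$, independently for different $q$. Define $b\bmod W$ by
$$kb+h_{f,u_q}\equiv0\pmod q\qquad(q\in\cQ_f,\ f=(a,j,k,s)).$$
Then $b$ is coprime to $W$. Call $(f,i)$ \emph{covered} if $i\equiv u_q\pmod{d_q}$ for some $q\in\cQ_f$.

Put
$$\beta(f,i):=\sum_{q\in\cQ_f,\ q\mid h_{f,i}}\frac1{d_q}.$$
A prime $q\in\cQ_f$ that does not divide $h_{f,i}$ covers $(f,i)$ with probability at least $1/d_q$. By \eqref{mass}, the pair $(f,i)$ is therefore uncovered with probability at most $e^{\beta(f,i)}R^{-E}$. Since $d_q\le I$, we also have
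$$\sum_{0\le i\le I}\beta(f,i)\le\sum_{q\in\cQ_f}\frac{2I}{d_q^2}\ll IR^{-E}.$$
So $\beta(f,i)>1$ for only $O(IR^{-E})$ values of $i$. Summing over $f$, we see that the expected number of uncovered pairs is $O(IR^{1-E})$. Fix a choice of $b$ that attains this bound. The Cauchy--Schwarz inequality and Lemma \ref{romanoff} give
\begin{equation}\label{CS}
\sum_{\substack{(f,i)\text{ uncovered}\\h_{f,i}\ne0}}g(h_{f,i})\ll(IR^{1-E})^{1/2}(IR^4)^{1/2}=IR^{(5-E)/2}.
\end{equation}

\emph{The count.} Let $Z$ be the number of primes $p\equiv b\pmod W$ in $[N,(1+\frac1K)N]$. By \eqref{sizes}, \eqref{W} and Corollary \ref{primes},
$$Z\gg\frac{N}{K\phi(W)\log N}.$$
Discard each such $p$ for which some $|kp+h_{f,i}|$ with $h_{f,i}\ne0$ is not composite.

If $(f,i)$ is covered by $q$, then $q$ divides $kp+h_{f,i}$. This pair discards $p$ only if $kp+h_{f,i}\in\{0,q,-q\}$. So the covered pairs discard $O(RI)=O(\log^3N)$ primes in all, which is less than $Z/4$.

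By Corollary \ref{sieve}(a) and \eqref{sizes}, \eqref{W}, \eqref{CS}, the number of primes discarded by the uncovered pairs is
$$\ll\frac{N}{\phi(W)\log^2N}\cdot ER^{C_1+2}\cdot K\cdot IR^{(5-E)/2}\ll ER^{C_1+8-E/2}Z.$$
Since $R\ge3$, this too is less than $Z/4$ when $E$ is large enough. At least $Z/2$ primes remain. Finally $Z/2\ge e^{-Y}N/\log N$, because $Y$ is large and both $K$ and $\log W$ are at most $Y^{1/2}$. This proves Theorem \ref{uniform}.

\section{Proof of Theorem \ref{range}}

In this section implied constants may depend on the fixed data of the theorem, and $\cA$ is the set of integers in $[2,K]$ that are not perfect powers.

For a fixed set of bases, the loss in Lemma \ref{supply} can be removed by the following theorem of Corvaja and Zannier \cite{cz}. Given a finite set of primes and $\eps>0$, all but finitely many pairs of multiplicatively independent positive integers $u,v$ composed of these primes satisfy
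\begin{equation}\label{gcd}
\gcd(u-1,v-1)<\max(u,v)^\eps.
\end{equation}

\begin{lemma}\label{fixed}
Let $\eps>0$, and let $D$ be large in terms of $K$ and $\eps$. Then there are pairwise disjoint sets of primes $\cQ_a$, $a\in\cA$, such that $K<\ord_q(a)\le D$ for $q\in\cQ_a$, and
$$\sum_{q\in\cQ_a}\frac1{\ord_q(a)}\ge(1-\eps)\log D.$$
\end{lemma}

\begin{proof}
Let $\eta>0$ be small in terms of $K$ and $\eps$, and let $d_0\ge K$ be large in terms of $K$ and $\eta$. Consider the pairs $(a,d)$ with $a\in\cA$, $d_0<d\le D$ and $\phi(d)\ge\eta d$. Since $\sum_{d\le D}1/\phi(d)\ll\log D$, the sum of $1/d$ over these $d$ is at least $(1-O(\eta))\log D$. For each such pair, the sum in \eqref{cyclo} is at least $\eta d/2$.

Each pair $(a,d)$ now selects a prime $q$ with $\ord_q(a)=d$. If there are at least $1/\eta$ such primes, we call the pair \emph{rich}, and it selects one uniformly at random, independently of the other pairs. Otherwise it selects one with $\log Q(a,q)\ge\eta^2d/2$. Two pairs $(a,d)$ and $(a',d')$ \emph{clash} if they select the same prime, which forces $a\ne a'$. For each clash we delete a pair with the larger order, at a cost of $1/\max(d,d')$.

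In any clash, either one of the pairs is rich or $\min(d,d')\le\eta\max(d,d')$. Indeed, otherwise
$$\log\gcd\bigl(a^d-1,(a')^{d'}-1\bigr)\ge\eta^3\max(d,d')/2,$$
which contradicts \eqref{gcd} because $d_0$ is large. So we may label each clash so that $(a,d)$ is rich or $d\ge d'/\eta$.

Fix $(a',d')$ and $a$, and condition on the prime $q$ selected by $(a',d')$. Only $d=\ord_q(a)$ can give a clash. If $d\ge d'/\eta$, its cost is at most $\eta/d'$. If $(a,d)$ is rich, the clash has probability at most $\eta$ and cost at most $1/d'$. Summing over $a,a',d'$, we find that the expected total cost is $O(K^2\eta\log D)$. Fix an outcome that attains this bound, and let $\cQ_a$ consist of the primes selected by the surviving pairs with base $a$.
\end{proof}

Choose $\tau\in(0,1)$ and $\theta<1/2$ such that
$$\frac1{1-\tau}\sum_{\nu=1}^m(\delta_\nu+2\tau)<\theta.$$
Apply Lemma \ref{fixed} with $D:=(\log N)^\theta$ and with $\eps$ small. Remove the prime $q_*$ of Corollary \ref{primes}, and write $d_q:=\ord_q(a)$ for $q\in\cQ_a$. Each term $1/d_q$ is at most $1$, so for large $N$ we can split $\cQ_a$ into sets $\cQ_{a,1},\dots,\cQ_{a,m}$ with
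$$(1-\tau)\sum_{q\in\cQ_{a,\nu}}\frac1{d_q}\ge(\delta_\nu+2\tau)\log\log N.$$
Let $W$ be the product of all these primes. It divides $\prod_{a\in\cA}\prod_{d\le D}(a^d-1)$, so $\log W\ll(\log N)^{2\theta}$ and $g(W)\ll\log\log N$.

For $q\in\cQ_{a,\nu}$, choose $u_q\bmod d_q$ uniformly and independently, and define $b\bmod W$ by $k_\nu b+j_\nu a^{u_q}\equiv0\pmod q$. Every such $q$ exceeds $K$, so $b$ is coprime to $W$. Let $r(a,\nu,i)$ be the number of primes that divide both $W$ and $k_\nu b+j_\nu a^i$. Then
$$\mathbf{E}\,\tau^{r(a,\nu,i)}\le\prod_{q\in\cQ_{a,\nu}}\Bigl(1-\frac{1-\tau}{d_q}\Bigr)\le(\log N)^{-\delta_\nu-2\tau}.$$
As in the previous section, it is enough to treat $a\in\cA$ and $0\le i\le K(\log N)^{1+\delta_\nu}$. Summing over this range, we can fix $b$ so that
\begin{equation}\label{tausum}
\sum_{a,\nu,i}\tau^{r(a,\nu,i)}\ll(\log N)^{1-2\tau}.
\end{equation}

By Corollary \ref{primes}, the number $Z$ of primes $p\equiv b\pmod W$ in $[N,(1+\frac1K)N]$ satisfies $Z\gg N/(\phi(W)\log N)$. Discard the $O(\log^2N)$ primes for which some $k_\nu p+j_\nu a^i$ vanishes. Since $g(j_\nu a^i)\ll1$, Corollary \ref{sieve}(b) and \eqref{tausum} show that the remaining primes satisfy
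$$\sum_p\sum_{a,\nu,i}\tau^{\omega(k_\nu p+j_\nu a^i)}\ll Z(\log N)^{-\tau}\log\log N.$$
So the inner sum is at most $(\log N)^{-\tau/2}$ for all but $o(Z)$ of them. For such a prime $p$ and all $a,\nu,i$ we have
$$\omega(k_\nu p+j_\nu a^i)\ge\frac{\tau}{2\log(1/\tau)}\log\log N.$$
As $2\theta<1$, this proves Theorem \ref{range}.

\section{Proof of Theorem \ref{nocover}}

We first choose $j$ by a sieve. We then choose $i$ by the distortion method of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{bbmst}, which builds on the work of Hough \cite{hough}. Implied constants in this section may depend on $B$.

A prime factor of $a$ never divides $p+ja^i$ when $i\ge1$, so we may assume that $W$ is coprime to $a$. Let $L$ be the order of $a$ modulo $W$, and write $d_q:=\ord_q(a)$ for $q\mid W$. It suffices to find $j$ and one suitable class $i\in\Z/L\Z$. We will use \eqref{hyp} together with the elementary bound
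\begin{equation}\label{logs}
\bigl(\log(ax^tn)\bigr)^B\ll\bigl((t+1)\log a\log x\bigr)^Bn^{1/\log x}\qquad(x\ge3,\ t\ge0,\ n\ge1).
\end{equation}

\emph{The choice of $j$.} Let $\kappa>0$ be a small absolute constant, and fix $i$ for the moment. Each $q\mid W$ divides $p+ja^i$ for exactly one class of $j$ modulo $q$. By Theorem \ref{fund}, there are $\gg a/\log a$ values $1\le j<a$ that avoid these classes for all $q\le a^{3\kappa}$. By \eqref{hyp}, at most $a^{2\kappa}$ primes have $d_q\le a^\kappa$. Those that exceed $a^{3\kappa}$ exclude a further $O(a^{1-\kappa})$ values of $j$. Averaging over $i$, we can now fix $j$ so that a proportion $\gg1/\log a$ of $\Z/L\Z$ lies outside all the sets
$$F_q:=\{i\in\Z/L\Z:q\mid p+ja^i\}$$
with $d_q\le a^\kappa$. Since $p$ and $j$ are coprime, each $F_q$ is either empty or a single class $u_q\bmod d_q$. We ignore the primes for which it is empty.

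Put $y:=(\log a)^{2B+2}$, and call an integer \emph{smooth} if it has no prime factor greater than $y$. By \eqref{hyp} and \eqref{logs}, the sets $F_q$ with smooth $d_q>a^\kappa$ have total density
$$\ll(\log a\log y)^Ba^{-\kappa/\log y}\sum_{d\text{ smooth}}d^{2/\log y-1}\ll(\log a)^{B+1}a^{-\kappa/\log y}.$$
This is $o(1/\log a)$ as $a\to\infty$. Let $L_0$ be the largest smooth divisor of $L$. We conclude that the set $G\subset\Z/L_0\Z$ of classes that avoid every $F_q$ with smooth $d_q$ has density $\gg1/\log a$.

\emph{The choice of $i$.} Choose $i\bmod L_0$ uniformly from $G$. Then take the primes $\ell>y$ dividing $L$ in increasing order, and choose $i$ modulo the exact power of $\ell$ in $L$ by the following rule. Given the earlier choices, call a value \emph{forbidden} if it places $i$ in some $F_q$ such that $\ell$ is the largest prime factor of $d_q$. Let $\alpha_\ell$ be the proportion of forbidden values. If $\alpha_\ell\le1/2$, choose uniformly among the values that are not forbidden. Otherwise choose uniformly among all values. If every $\alpha_\ell$ is at most $1/2$, then $i$ lies in no $F_q$, as required.

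At each prime $\ell>y$, no value receives more than twice its uniform probability. Hence
$$\mathbf{P}(i\equiv u\bmod n)\ll\frac{2^{\omega(n)}\log a}{n}\qquad(n\mid L,\ u\in\Z).$$
Write the orders that matter at the prime $\ell$ as $d_q=\ell^tn$, where $t\ge1$ and all prime factors of $n$ are less than $\ell$. Then $\alpha_\ell$ is at most the sum of $\ell^{-t}$ over those $q$ with $i\equiv u_q\pmod n$. Squaring this sum and using \eqref{hyp} and \eqref{logs}, we obtain
$$\mathbf{E}\,\alpha_\ell^2\ll\frac{(\log a)^{2B+1}(\log\ell)^{2B}}{\ell^2}\sum_{n,n'}\frac{2^{\omega(nn')}(nn')^{1/\log\ell}}{\lcm(n,n')},$$
where $n$ and $n'$ are composed of primes less than $\ell$. The last sum is an Euler product. Its factor at a prime $r<\ell$ is at most
$$1+\sum_{t\ge1}2(2t+1)r^{t(2/\log\ell-1)}=1+O(1/r),$$
because $r^{2/\log\ell}\le\min(e^2,r^{1/2})$. So the sum is $(\log\ell)^{O(1)}$, and
$$\sum_{\ell>y}\mathbf{P}(\alpha_\ell>1/2)\le4\sum_{\ell>y}\mathbf{E}\,\alpha_\ell^2\ll\frac{(\log a)^{2B+1}(\log y)^{O(1)}}{y}.$$
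The right side tends to zero as $a\to\infty$. This proves Theorem \ref{nocover}.

\section{Remarks}

The dependence on $m$ in Theorems \ref{uniform} and \ref{range} reflects a limit of the method. Fix one base, and suppose that each order $d\le D$ is used at most once, for one of $m$ families. Let $\mu$ be the multiplicative function with $\mu(\ell^t)=1+(\log\ell)^4/\ell$, so that $\sum_{d\le D}\mu(d)/d\ll\log D$. By \cite[Theorem 1.1]{bbmst}, classes with distinct moduli $d$ above an absolute constant leave uncovered a set of density at least $\frac12\exp(-4\sum\mu(d)/d)$. So when $m$ is large, some family keeps a proportion at least $\frac12D^{-O(1/m)}$ of its exponents, however the classes are chosen. In particular, the power $K^2$ in Corollary \ref{cor}(i) is the best that such a construction can give. We do not expect that bound to be the truth: a Poisson heuristic suggests that $c_K=\exp(-K^{O(1)})$ is admissible.

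Using several primes of each order would give more. Suppose that for a given base $a$, some $\lambda\ge1$ and all large $D$,
$$\sum_{q:\,\ord_q(a)\le D}\frac1{\ord_q(a)}\ge\lambda\log D.$$
This can replace Lemma \ref{fixed}, and Theorem \ref{range} then holds for that base with $\lambda/2$ in place of $1/2$. One expects every $\lambda$ to be admissible, which would allow $i$ to go up to any power of $\log N$. We cannot prove this.

The proof of Theorem \ref{range} uses the number of exponents and not their size. So for each $\nu$, the exponent $i$ may run over any prescribed set of at most $(\log N)^{1+\delta_\nu}$ non-negative integers. The threshold for $N$ in that theorem is ineffective because of \eqref{gcd}, which is not used in Theorem \ref{uniform}.

Finally, a hypothesis about the single base $2$ is enough to apply Theorem \ref{nocover}. Suppose that for every $d$ at most $(\log3d)^{B_0}$ primes $q$ have $\ord_q(2)=d$. If $\ord_q(2^r)=d$, then $\ord_q(2)=dr'$ for some $r'\mid r$. Hence \eqref{hyp} holds for $a=2^r$ and $B=B_0+2$ once $r$ is large. Under this supposition, then, a finite covering system cannot give Theorem \ref{old} for all $i\ge0$ when $K$ is large.

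\appendix

\section{Some estimates for primes and sifted sets}

We use three standard results. The first is \cite[Theorem 7]{gallagher}.

\begin{theorem}[Gallagher]\label{gal}
There are absolute constants $c_1,c_2>0$ such that, if $\exp(\sqrt{\log N})\le Q\le N^{c_1}$ and $N/Q\le H\le N$, then
$$\sum_{r\le Q}\ \sum_{\substack{\chi\bmod r\\\text{primitive}}}\Bigl|\sum_{N\le p\le N+H}\chi(p)\log p-1_{r=1}H\Bigr|\ll H\exp\Bigl(-c_2\frac{\log N}{\log Q}\Bigr).$$
Here at most one non-principal character, determined by $Q$, is omitted from the sum.
\end{theorem}

\begin{corollary}\label{primes}
There is an absolute constant $c_0>0$ such that for each large $N$ there is a prime $q_*$ with the following property. If $K,W\le N^{c_0}$, $q_*\nmid W$ and $\gcd(b,W)=1$, then $[N,(1+\frac1K)N]$ contains $\gg N/(K\phi(W)\log N)$ primes $p\equiv b\pmod W$.
\end{corollary}

\begin{proof}
Take $Q=N^{c_0}$ and $H=N/K$, with $c_0$ so small that the sum in Theorem \ref{gal} is at most $H/2$. Let $q_*$ be a prime factor of the conductor of the omitted character, or any prime if none is omitted. No character modulo $W$ is induced by the omitted one. By orthogonality, the sum of $\log p$ over the primes in question is at least $H/(2\phi(W))$.
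\end{proof}

The second result is a case of the fundamental lemma \cite[Theorem 2.5]{hr}, and the third is the Selberg sieve in the form of \cite[Theorem 3.13]{mv}.

\begin{theorem}\label{fund}
There is an absolute constant $C_0$ with the following property. Let $z\ge2$ and $V\ge z^{C_0}$. If at most one residue class modulo each prime $\ell\le z$ is removed from an interval of length $V$, then $\gg V/\log z$ integers remain.
\end{theorem}

\begin{theorem}\label{selberg}
Let $y\ge4$. For each prime $\ell<\sqrt y$, remove $\rho_\ell\le\min(2,\ell-1)$ residue classes modulo $\ell$ from $[0,y]$. The number of integers that remain is
$$\ll\frac{y}{\log^2y}\prod_{\ell<\sqrt y}\Bigl(1-\frac{\rho_\ell}{\ell}\Bigr)\Bigl(1-\frac1\ell\Bigr)^{-2}.$$
\end{theorem}

Part (a) of the next corollary is the estimate from the appendix of \cite{tao}, made uniform in $W$ and $k$. No upper bound on $|h|$ is needed.

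\begin{corollary}\label{sieve}
Let $N\ge4$, $W\le N^{1/2}$, $\gcd(b,W)=1$, $k\ge1$ and $h\ne0$. Put
$$\Xi:=g(W)g(k)g(h)\frac{N}{\phi(W)\log^2N},$$
and let $p$ run over the primes $p\equiv b\pmod W$ in $[N,2N]$.
\begin{itemize}
\item[(a)] The number of $p$ for which $|kp+h|$ is not composite is $O(\Xi)$.
\item[(b)] Let $\omega_W(n)$ count the distinct prime factors of $n$ that do not divide $W$. Then for $0<\tau<1$,
$$\sum_{p:\,kp+h\ne0}\tau^{\omega_W(kp+h)}\ll\Xi(\log N)^\tau.$$
\end{itemize}
\end{corollary}

\begin{proof}
Take $0\le b<W$, and write $p=b+Wr$ with $0\le r\le y:=2N/W$. Let $\cL$ be the set of primes $\ell<\sqrt y$ that do not divide $2Wkh$, and let $\cP\subset\cL$. The primality of $p$ excludes one class of $r$ modulo each $\ell<\sqrt y$ with $\ell\nmid W$. For $\ell\in\cP$, the condition $\ell\nmid kp+h$ excludes a second class. By Theorem \ref{selberg},
\begin{equation}\label{sifted}
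\#\{p:\ell\nmid kp+h\text{ for all }\ell\in\cP\}\ll\Xi\prod_{\ell\in\cL\setminus\cP}\Bigl(1-\frac1\ell\Bigr)^{-1}.
\end{equation}
For (a), take $\cP=\cL$, and note that only $O(\sqrt y)=O(\Xi)$ values of $p$ have $|kp+h|<\sqrt y$.

For (b), put each $\ell\in\cL$ into $\cP$ independently with probability $1-\tau$. A prime $p$ with $kp+h\ne0$ is then counted in \eqref{sifted} with probability at least $\tau^{\omega_W(kp+h)}$. The product on the right has mean $\prod_{\ell\in\cL}(1+\tau/(\ell-1))\ll(\log N)^\tau$.
\end{proof}

The last lemma is a uniform version of an estimate of Hopper and Pollack \cite{hp}. The argument goes back to Romanoff and Erd\H{o}s.

\begin{lemma}\label{romanoff}
Let $A\ge3$, $2\le a\le A$, $1\le|j|\le K$, $|s|\le KN$ and $I\ge\max(A,K,\log N)$. Then
$$\sum_{\substack{0\le i\le I\\ja^i+s\ne0}}g(ja^i+s)^2\ll A^3K^2I.$$
\end{lemma}

\begin{proof}
Let $h=ja^i+s\ne0$. Since $\log|h|\ll I\log I$, the number $h$ has $O(I)$ prime factors greater than $I$, and these contribute a bounded factor to $g(h)$. The primes dividing $ja$ contribute a factor of at most $AK$. As $(1-1/\ell)^{-2}\le1+6/\ell$, we get
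$$g(h)^2\ll A^2K^2\sum_{n\mid h}\frac{6^{\omega(n)}}n,$$
where $n$ is restricted to be squarefree, coprime to $ja$, and composed of primes up to $I$.

Each such $n$ divides $ja^i+s$ for at most $I/\ord_n(a)+1$ values of $i$. The sum of $6^{\omega(n)}/n$ over all these $n$ is $O(\log^6I)=O(I)$, which deals with the term $1$. For $r\ge0$, the $n$ with $\ord_n(a)\le2^r$ all divide $P:=\prod_{d\le2^r}(a^d-1)\le A^{4^r}$. So the sum of $6^{\omega(n)}/n$ over them is at most $g(P)^6\ll(r+\log A)^6$. Therefore
$$\sum_n\frac{6^{\omega(n)}}{n\ord_n(a)}\ll\sum_{r\ge0}2^{-r}(r+\log A)^6\ll A,$$
and the lemma follows.
\end{proof}

\end{document}
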